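\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\bm{1}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cpc}{Cap}
\DeclareMathOperator{\SLC}{SLC}
\DeclareMathOperator{\MD}{MD}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\osc}{osc}

\title{The Optimal Radius for Rank-One Minimizers\\ of Log-concave Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
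Consider the problem of minimizing the coefficient of $x_1\cdots x_n$ over $n$-homogeneous strongly log-concave (Lorentzian) polynomials with $p(\one)=1$ and prescribed marginals $\nabla p(\one)=\bm t$. Gurvits and Leake showed that for $\bm t=\one$ the unique minimizer is a power of a linear form. They also proved unique minimization for the mixed discriminant when the marginals are within distance about $n^{-3}$ of $\one$.

We show that unique minimization holds near $\one$ for the whole strongly log-concave class, and for all large $n$ we find the optimal $\ell_1$ radius exactly. It is an explicit algebraic number, equal to $\frac{2}{n-1}-O(n^{1-n})$. At this radius the minimizer jumps to the volume polynomial of a cone and its base, so the radius is also optimal for mixed volumes. As a by-product, we enlarge the radius for the mixed discriminant to $\frac{2}{n-1}$ for large $n$.
\end{abstract}

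\section{Introduction}

The theorem of Egorychev and Falikman \cite{Ego81,Fal81}, conjectured by van der Waerden, states that an $n\times n$ doubly stochastic matrix has permanent at least
\[
    \gamma_n:=\frac{n!}{n^n},
\]
with equality only for the matrix of rank one. Gurvits extended the inequality to mixed discriminants \cite{Gur06}, real stable polynomials \cite{Gur08}, mixed volumes \cite{Gur09MV}, and strongly log-concave polynomials \cite{Gur09}. The last setting contains all the others.

Let $\SLC_n(\bm t)$ be the set of $n$-variate $n$-homogeneous strongly log-concave polynomials with $p(\one)=1$ and $\nabla p(\one)=\bm t$. We always assume $\sum_i t_i=n$. Write $p_{\one}$ for the coefficient of $x_1\cdots x_n$. The \textbf{rank-one} member of $\SLC_n(\bm t)$ is
\[
    R_{\bm t}(\bm x)=\left(\frac{t_1x_1+\cdots+t_nx_n}{n}\right)^n,
    \qquad (R_{\bm t})_{\one}=\gamma_n\,t_1\cdots t_n.
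\]

\begin{theorem}[{\cite[Thm.~1.4]{GL26}}]\label{thm:GL}
    The unique minimizer of $p_{\one}$ over $\SLC_n(\one)$ is $R_{\one}$.
\end{theorem}

The rank-one input remains the unique minimizer under a small perturbation of the marginals for the permanent \cite{GKL24} and for the mixed discriminant \cite[Thm.~1.2]{GL26}. Those proofs rely on symmetry in the rows or in the matrices, which a general polynomial does not have. Whether the same holds for real stable polynomials is Question~1.8 of \cite{GL26}. In this paper we treat all strongly log-concave polynomials and determine how large the perturbation can be.

\subsection{Main Result: The Optimal Strongly Log-concave Radius}

We first describe the polynomial that competes with $R_{\bm t}$. For $n\geq3$, the function
\[
    \vartheta(s)=\frac{s-s^n}{1-s^n}=1-\frac{1}{1+s+\cdots+s^{n-1}}
\]
is an increasing bijection from $(0,1)$ to $(0,1-\frac1n)$. Given $\bm t>\bm0$ with $t_1<n-1$, choose $s$ with $n\vartheta(s)=t_1$ and define the \textbf{truncated power}
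\[
    T_{\bm t}(\bm x)=\frac{1}{1-s^n}\left[\Big(sx_1+\frac{1-s}{n-t_1}\sum_{j=2}^n t_jx_j\Big)^n-(sx_1)^n\right].
\]
Let $s_n$ be the unique root in $(0,1)$ of
\[
    (1-s^n)^{n-1}=1-s^{n-1},
\]
and put $\tau_n=n\vartheta(s_n)$. Section~\ref{sec:failure} shows that $s_n$ is well defined and that $T_{\bm t}\in\SLC_n(\bm t)$.

\begin{theorem}\label{thm:main}
    There is an $n_0$ such that the following holds for all $n\geq n_0$. Suppose $\|\bm t-\one\|_1\leq\frac{2}{n-1}$, and index the variables so that $t_1=\max_i t_i$. Then the set of minimizers of $p_{\one}$ over $\SLC_n(\bm t)$ is
    \[
        \{R_{\bm t}\}\ \text{ if } t_1<\tau_n,\qquad
        \{R_{\bm t},T_{\bm t}\}\ \text{ if } t_1=\tau_n,\qquad
        \{T_{\bm t}\}\ \text{ if } t_1>\tau_n.
    \]
\end{theorem}

Let $\epsilon_n$ be the largest $\epsilon$ such that $R_{\bm t}$ is the unique minimizer over $\SLC_n(\bm t)$ whenever $\|\bm t-\one\|_1<\epsilon$.

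\begin{corollary}\label{cor:radius}
    We have $\epsilon_n>0$ for every $n\geq2$. For all $n\geq n_0$,
    \[
        \epsilon_n=2(\tau_n-1)=\frac{2}{n-1}-O(n^{1-n}).
    \]
\end{corollary}

The proof has two parts. Section~\ref{sec:near} shows that any polynomial which does at least as well as $R_{\bm t}$ lies within $n^{-cn}$ of it. Section~\ref{sec:forms} gives a first-order inequality near $R_{\bm t}$ which allows the coefficient of $x_1^n$ to vary freely. We combine them in Section~\ref{sec:slc}.

\subsection{Main Result: Mixed Volumes and Mixed Discriminants}

Volume polynomials are strongly log-concave, so Theorem~\ref{thm:main} gives the following inequality. Its sharpness comes from Proposition~\ref{prop:failure} below.

\begin{corollary}
    Let $n\geq n_0$, and let $K_1,\ldots,K_n\subset\R^n$ be compact convex sets whose sum $K$ has volume $1$. If $\sum_i|nV(K_i,K,\ldots,K)-1|\leq2(\tau_n-1)$, then
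    \[
        V(K_1,\ldots,K_n)\geq\prod_{i=1}^nV(K_i,K,\ldots,K).
    \]
    The constant $2(\tau_n-1)$ cannot be increased.
\end{corollary}

Homogeneous real stable polynomials with non-negative coefficients are also strongly log-concave, so Corollary~\ref{cor:radius} gives a positive answer to Question~1.8 of \cite{GL26}. It does the same for Question~1.7 there, which concerns positive semidefinite (PSD) matrices with $\sum_iA_i=I$ and $\tr A_i=t_i$. Indeed, $\det(\sum_ix_iA_i)=R_{\bm t}$ gives $\det(I+sA_i)=(1+st_i/n)^n$, and hence $A_i=\frac{t_i}{n}I$.

The mixed discriminant theorem of \cite{GL26} perturbs the sum of the matrices instead of their traces. Its explicit condition covers a ball of radius about $n^{-3}$. Our estimates enlarge this ball as well.

\begin{theorem}\label{thm:MD}
    Let $n$ be large, and let $A$ be an $n\times n$ PSD matrix of trace $n$ whose eigenvalues $\bm\lambda$ satisfy $\|\bm\lambda-\one\|_1\leq\frac2{n-1}$. Then $\frac1n(A,\ldots,A)$ uniquely minimizes the mixed discriminant over $n$-tuples of trace-one PSD matrices with sum $A$.
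\end{theorem}

\subsection{Main Result: Failure of Rank-One Minimizers}

The obstruction in Theorem~\ref{thm:main} is present in every dimension $n\geq3$. In particular, no radius independent of $n$ works for strongly log-concave polynomials or for mixed volumes.

\begin{proposition}\label{prop:failure}
    Let $n\geq3$, $\bm t>\bm0$ and $t_1<n-1$. Then $T_{\bm t}$ is a volume polynomial in $\SLC_n(\bm t)$, and $(T_{\bm t})_{\one}-(R_{\bm t})_{\one}$ has the sign of $\tau_n-t_1$. Moreover, $\tau_n>1$ and
    \[
        0<\frac{n}{n-1}-\tau_n=O(n^{1-n}).
    \]
\end{proposition}

Truncations of $(1+x)^n$ already appear in \cite{Gur09MV,GL26} as the extremal cases of a univariate capacity bound.

\subsection{Open Questions}

We have not computed $n_0$. For $3\leq n<n_0$ we prove only that $0<\epsilon_n\leq2(\tau_n-1)$.

\begin{question}
    Is $\epsilon_n=2(\tau_n-1)$ for every $n\geq3$?
\end{question}

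The polynomial $T_{\bm t}$ is not real stable, and we do not claim that the radius in Theorem~\ref{thm:MD} is optimal.

\begin{question}
    What are the exact radii for the permanent and the mixed discriminant?
\end{question}

\section{Preliminaries}

Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line. Inequalities, absolute values and exponentials of vectors are entrywise, as is the product $\odot$. We write $\bm\alpha(S)=\sum_{i\in S}\alpha_i$ and $\osc(\bm u)=\max_iu_i-\min_iu_i$. For a form $h$, we let $\|h\|_1$ be the sum of the absolute values of its coefficients. If $h$ has degree $n$, then $h[\bm v_1,\ldots,\bm v_n]$ is the symmetric multilinear form with $h[\bm y,\ldots,\bm y]=h(\bm y)$. Among its arguments, $\bm y^{[k]}$ stands for $k$ copies of $\bm y$. When $p(\one)=1$ we put
\[
    \cD(p)=\log\frac{p_{\one}}{\gamma_n\prod_i\partial_ip(\one)},
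\]
so that $\cD(R_{\bm t})=0$.

\subsection{Log-concave Polynomials}

A form with non-negative coefficients is \textbf{strongly log-concave (SLC)} if it and all its iterated partial derivatives are either zero or log-concave on $\R_{>0}^n$. We use the following standard facts; see \cite[Sec.~2]{BH20}.
\begin{itemize}
    \item The class is closed under limits, non-negative linear substitutions, and derivatives $\partial_{\bm v}$ with $\bm v\geq\bm0$.
    \item If $p$ is SLC of degree $n$, then $p^{1/n}$ is concave on $\R_{>0}^n$. In particular, $p\leq R_{\bm t}$ there when $p\in\SLC_n(\bm t)$.
    \item An SLC quadratic form $q$ satisfies the Alexandrov--Fenchel inequality
    \begin{equation}\label{eq:AF}
        q[\bm d,\bm d]\,q[\bm y,\bm y]\leq q[\bm d,\bm y]^2\qquad(\bm d\in\R^n,\ \bm y\geq\bm0).
    \end{equation}
    \item The form $\sum_ma_mx^my^{n-m}$ is SLC if and only if $a_m/\binom nm$ is non-negative and log-concave with no internal zeros. We then call $(a_m)$ \textbf{ultra log-concave}.
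\end{itemize}

An $n$-homogeneous SLC polynomial with $p(\one)=1$ defines a random vector $\bm X$ by $\Prob(\bm X=\bm\alpha)=p_{\bm\alpha}$. We need two known properties of such vectors.

\begin{lemma}[\cite{ALOV19,CGM21}]\label{lem:walk}
    Let $\bm X$ be as above.
    \begin{enumerate}
        \item There are a random index $j$ and a random variable $W$ such that $\mathcal E(\bm w):=\E\Var(w_j\mid W)$ satisfies $\mathcal E(\bm w)\leq\Var\langle\bm w,\bm X\rangle\leq n\mathcal E(\bm w)$ for all $\bm w$.
        \item If $f$ changes by at most $2$ under every move $\bm\alpha\mapsto\bm\alpha+\bm e_i-\bm e_k$, then $\Prob(|f(\bm X)-\E f(\bm X)|\geq a)\leq2e^{-a^2/(8n)}$ for all $a\geq0$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The multiaffine polarization of $p$ is SLC \cite[Prop.~3.1]{BH20}. It defines a random $n$-set with $X_i$ elements of type $i$. Delete a uniformly random element, let $j$ be its type, and let $W$ be the remaining set. Then $\mathcal E(\bm w)$ is the Dirichlet form of $\langle\bm w,\bm X\rangle$ for the bases-exchange walk. The lower bound in (1) is the law of total variance. The upper bound holds because the walk has spectral gap at least $1/n$ \cite[Thm.~1.1]{ALOV19}. Part (2) is \cite[Cor.~2]{CGM21} for the same walk.
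\end{proof}

\subsection{Polynomial Capacity Bounds}

The \textbf{capacity} of $q$ is $\cpc(q)=\inf_{\bm y>\bm0}q(\bm y)/(y_1\cdots y_n)$.

\begin{theorem}[{\cite[Thm.~3.5]{Gur09}}]\label{thm:Gurvits}
    If $q$ is $n$-variate, $n$-homogeneous and SLC, then $q_{\one}\geq\gamma_n\cpc(q)$.
\end{theorem}

We now add a relative entropy term to this bound. For $1\leq k<n$, let $B_k$ be the binomial law with $n$ trials and mean $k$. Its largest atom is
\[
    b_k:=B_k(k)=\frac{\gamma_n}{\gamma_k\gamma_{n-k}}.
\]
The sequence $(\gamma_k)$ is log-concave, so $b_k\leq b_1$. By Stirling's formula, $b_k\leq(\pi k)^{-1/2}$ for $k\leq n/2$. As $n\to\infty$ we have $b_1\downarrow e^{-1}$ and $b_2\to2e^{-2}$.

If $(a_m)$ is ultra log-concave, then $\log(a_m/B_k(m))$ is concave in $m$. So for every law $\rho$ of mean $k$ on the support of $(a_m)$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
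    \log\frac{a_k}{b_k}\geq\sum_m\rho(m)\log\frac{a_m}{\rho(m)}+\KL(\rho\,\|\,B_k).
\end{equation}
See \cite{Yu10,JMNS22} for related univariate inequalities. The use of the log-sum inequality to bound capacity, as in the next proof, is standard; compare \cite{AOG17}.

\begin{lemma}\label{lem:cut}
    Let $q$ be $n$-variate, $n$-homogeneous and SLC. Let $S\subset[n]$ have size $1\leq k<n$, and put $a_m(\bm y)=\sum_{\bm\alpha(S)=m}q_{\bm\alpha}\bm y^{\bm\alpha-\one}$. Then
    \begin{equation}\label{eq:cut}
        \frac{q_{\one}}{\gamma_n}\geq\inf_{\bm y>\bm0}\frac{a_k(\bm y)}{b_k}.
    \end{equation}
    If $\rho$ is a law of mean $\one$ on the support of $q$, and $\rho_S$ is the induced law of $\bm\alpha(S)$, then
    \begin{equation}\label{eq:cutKL}
        \log\frac{q_{\one}}{\gamma_n}\geq\sum_{\bm\alpha}\rho(\bm\alpha)\log\frac{q_{\bm\alpha}}{\rho(\bm\alpha)}+\KL(\rho_S\,\|\,B_k).
    \end{equation}
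\end{lemma}
\begin{proof}
    Fix $y_j>0$ for $j\notin S$. The part of $q$ of degree $k$ in the variables of $S$ is then SLC in those variables, being a restriction of $(\sum_{j\notin S}y_j\partial_j)^{n-k}q/(n-k)!$. Apply Theorem~\ref{thm:Gurvits} to it. The coefficient of $\prod_{i\in S}x_i$ in $q$ is SLC in the other variables, so we may apply the theorem again. This gives $q_{\one}\geq\gamma_k\gamma_{n-k}\inf a_k$, which is \eqref{eq:cut}.

    For each $\bm y$ the sequence $a_m(\bm y)$ is ultra log-concave, so \eqref{eq:jensen} applies with $\rho_S$. By the log-sum inequality,
    \[
        \sum_m\rho_S(m)\log\frac{a_m(\bm y)}{\rho_S(m)}\geq\sum_{\bm\alpha}\rho(\bm\alpha)\log\frac{q_{\bm\alpha}\bm y^{\bm\alpha-\one}}{\rho(\bm\alpha)}.
    \]
    The terms involving $\bm y$ cancel because $\rho$ has mean $\one$. This proves \eqref{eq:cutKL}.
\end{proof}

\section{Optimizing Forms near a Power}\label{sec:forms}

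Let $\ell(\bm y)=y_1+\cdots+y_n$. For a form $h$ of degree $n$, put $\|h\|=n^{-n}\|h\|_1$, so that $\|\ell^n\|=1$. We have
\begin{equation}\label{eq:norm}
    |h[\bm v_1,\ldots,\bm v_n]|\leq(eR)^n\|h\|\qquad\text{whenever }|\bm v_1|+\cdots+|\bm v_n|\leq R\one.
\end{equation}
To see this, we may assume that the coefficients and vectors are non-negative, and then $n!\,h[\bm v_1,\ldots,\bm v_n]\leq h(\sum_r\bm v_r)\leq R^n\|h\|_1$.

The next theorem bounds the first variation of $\cD$ at a power of a linear form. Its proof averages arguments in pairs, a device familiar from \cite{Hoe56,Ego81,Fal81}.

\begin{theorem}\label{thm:linear}
    Let $n\geq3$. Let $\bm w$ be a probability vector with $\|\bm w-\frac1n\one\|_1\leq\frac1{20}$ whose support $J$ is $[n]$ or $[n]\setminus\{1\}$. Put $\omega=\min_{j\in J}w_j$ and $\bm z=\frac{\one-\bm w}{n-1}$. Let $h$ be a form of degree $n$ such that:
    \begin{enumerate}
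        \item $\partial_{\bm v}(\ell^n+h)$ is SLC for every $\bm v\geq\bm0$ supported in $J$;
        \item if $1\notin J$, then $h$ has no $y_1^n$ term;
        \item $h[\bm e_2,\,\cdot\,,\bm x^{[n-2]}]=0$ for some probability vector $\bm x\leq\frac2n\one$.
    \end{enumerate}
    Then
    \[
        \Lambda:=h[\bm e_1,\ldots,\bm e_n]-h[\bm w,\bm z^{[n-1]}]\geq\omega C^{-n}\|h\|-C^n\|h\|^2.
    \]
\end{theorem}

Since $|\Lambda|\leq2e^n\|h\|$, we may assume in the proof that $\|h\|\leq\frac12(6e)^{-n}$. Note that $\frac1{2n}\leq z_i\leq\frac1{n-1}$, and that $1\notin J$ forces $n\geq40$.

\paragraph{Step 1: Show that $h$ is almost concave.}
Call a tuple $\bm V=(\bm v_3,\ldots,\bm v_n)$ of probability vectors \textbf{admissible} if its sum is at most $4\cdot\one$ and one of its members is supported in $J$. For such $\bm V$ and $\bm d\perp\one$, hypothesis (1) and \eqref{eq:AF} give
\[
    h[\bm d,\bm d,\bm V]\leq\frac{h[\bm d,\bm z,\bm V]^2}{1+h[\bm z,\bm z,\bm V]}\leq E\|\bm d\|_2^2,
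    \qquad E:=2(6e)^{2n}\|h\|^2.
\]
Define
\[
    \Theta(\bm d;\bm V)=E\|\bm d\|_2^2\prod_{r=3}^n\ell(\bm v_r)-h[\bm d,\bm d,\bm V].
\]
This is multilinear in $\bm V$, and it is non-negative for admissible $\bm V$ and $\bm d\perp\one$. In particular, $Q(\bm d):=\Theta(\bm d;\bm w,\bm z^{[n-3]})$ is a PSD quadratic form on $\one^\perp$.

\paragraph{Step 2: Move from $(\bm e_1,\ldots,\bm e_n)$ to $(\bm w,\bm z^{[n-1]})$.}
Given two arguments $\bm a,\bm b$, put $\bm d=\bm b-\bm a$ and replace them by $\bm a+\lambda\bm d$ and $\bm b-\lambda\bm d$, where $\lambda\in[0,1]$. This changes the value of $h$ by $\lambda(1-\lambda)h[\bm d,\bm d,\bm V]$, where $\bm V$ lists the other arguments. For probability vectors $\bm a,\bm b$ and admissible $\bm V$, the change is at most $E$.

Fix $i\in[n]$, and list $J$ as $j_1,j_2,\ldots$, with $i$ last if $i\in J$. Let $\bm s_k$ be the normalized restriction of $\bm w$ to $\{j_1,\ldots,j_k\}$. Starting from $(\bm e_1,\ldots,\bm e_n)$, successively replace $(\bm s_k,\bm e_{j_{k+1}})$ by $(\bm s_{k+1},\bm s_k+\bm e_{j_{k+1}}-\bm s_{k+1})$. These are moves of the kind just described. We reach a tuple $(\bm w,\bm u_1,\ldots,\bm u_{n-1})$ of probability vectors with
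\[
    h[\bm e_1,\ldots,\bm e_n]\geq h[\bm w,\bm u_1,\ldots,\bm u_{n-1}]-nE.
\]
The $\bm u_r$ have average $\bm z$. Whether or not $i\in J$, one of them is
\[
    \bm u_1=(1-\beta)\bm e_i+\beta\bm w,\qquad\beta=\frac{w_i}{1-w_i}\leq0.6.
\]

Next let $\bm u_r(s)=(1-s)\bm z+s\bm u_r$ and $\varphi(s)=h[\bm w,\bm u_1(s),\ldots,\bm u_{n-1}(s)]$. Writing $\bm u_r-\bm z=\frac1{n-1}\sum_k(\bm u_r-\bm u_k)$ and pairing terms, we get
\begin{align*}
    \varphi'(s)&=-\frac{s}{n-1}\sum_{r<k}h\big[\bm u_r-\bm u_k,\bm u_r-\bm u_k,\bm w,(\bm u_m(s))_{m\neq r,k}\big]\\
    &\geq\frac{s}{n-1}\sum_{r<k}\big((1-s)^{n-3}Q(\bm u_r-\bm u_k)-2E\big).
\end{align*}
In the second line we expanded $\Theta$ multilinearly and dropped non-negative terms. Integration over $[0,1]$ yields
\[
    \Lambda':=\Lambda+2nE\geq n^{-3}\sum_{r<k}Q(\bm u_r-\bm u_k)\geq n^{-3}Q(\bm u_1-\bm z).
\]

\paragraph{Step 3: Bound $Q$.}
Let $M=\max_iQ(\bm e_i-\bm z)^{1/2}$. Then $Q(\bm d)^{1/2}\leq M\|\bm d\|_1$ for $\bm d\perp\one$. Apply Step 2 with an index $i$ attaining $M$. Since $\bm u_1-\bm z=(1-\beta)(\bm e_i-\bm z)+\beta(\bm w-\bm z)$ and $\|\bm w-\bm z\|_1\leq0.1$, we get $0.4M\leq(n^3\Lambda')^{1/2}+0.06M$. Hence
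\[
    Q(\bm d)\leq9n^3\Lambda'\|\bm d\|_1^2\qquad(\bm d\perp\one).
\]

\paragraph{Step 4: Bound $h$.}
Let $j\in J$ and $|\bm y_r|\leq\bm z/2$. Write $\bm y_r=\frac12(\bm z+\bm y_r)-\frac12(\bm z-\bm y_r)$. Every tuple $(\bm e_j,\bm z\pm\bm y_4,\ldots,\bm z\pm\bm y_n)$ is admissible after normalization, so
\[
    |\Theta(\bm d;\bm e_j,\bm y_4,\ldots,\bm y_n)|\leq\Theta(\bm d;\bm e_j,\bm z^{[n-3]})\leq Q(\bm d)/\omega.
\]
Put $K=\Lambda'/\omega+E$. Rescaling the $\bm y_r$ and polarizing in $\bm d$ gives
\begin{equation}\label{eq:twod}
    |h[\bm d,\bm d',\bm e_j,\bm y_4,\ldots,\bm y_n]|\leq C^nK
\end{equation}
for all $j\in J$, all $\bm d,\bm d'\perp\one$ of $\ell_1$ norm at most $2$, and all $|\bm y_r|\leq\frac3n\one$. By hypothesis (3),
\[
    h[\bm e_j,\bm d,\bm x^{[n-2]}]=h[\bm e_j-\bm e_2,\bm d,\bm e_2,\bm x^{[n-3]}]+h[\bm x-\bm e_2,\bm d,\bm e_j-\bm e_2,\bm x^{[n-3]}].
\]
Since $2\in J$, this is at most $C^nK$ in absolute value by \eqref{eq:twod}. The same then holds for $h[\bm e_j,\bm x^{[n-1]}]=h[\bm e_j,\bm x-\bm e_2,\bm x^{[n-2]}]$.

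Now take any $|\bm y_r|\leq\frac1n\one$ and write $\bm y_r=\ell(\bm y_r)\bm x+\bm d_r$. Then $\bm d_r\perp\one$, $\|\bm d_r\|_1\leq2$ and $|\bm d_r|\leq\frac3n\one$. Expand $h[\bm e_j,\bm y_2,\ldots,\bm y_n]$ into $2^{n-1}$ terms. We have just bounded the terms with at least two, one and no vectors $\bm d_r$, so the sum is at most $C^nK$ in absolute value.

Splitting into real and imaginary parts shows that $|\partial_jh|\leq C^nK$ on the complex polydisc of radius $1/n$. By Cauchy's estimate, each coefficient of $\partial_jh$ is at most $C^nn^nK$ in absolute value. There are at most $4^n$ monomials in $h$, and by (2) each involves a variable of $J$. Therefore $\|h\|\leq C^nK$, which rearranges to the claim. \qed

\section{The Structure of Near-Minimizers}\label{sec:near}

Throughout this section $n$ is large and
\begin{equation}\label{eq:standing}
    p\in\SLC_n(\bm t),\qquad p_{\one}\leq\gamma_n,\qquad \Delta:=\tfrac12\|\bm\delta\|_1\leq\tfrac1{n-1},\quad\text{where }\bm\delta:=\bm t-\one.
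\end{equation}
Since $\prod_it_i\leq1$, the condition $p_{\one}\leq\gamma_n$ holds whenever $\cD(p)\leq0$. The main result of the section is the following.

\begin{theorem}\label{thm:flat}
    If \eqref{eq:standing} holds and $\cD(p)\leq0$, then $\|p-R_{\bm t}\|_1\leq n^{-cn}$.
\end{theorem}

\subsection{Capacity Minimizers}

Let $\bm X$ be the random vector of $p$, with law $\mu$. The tilted law $\mu_{\bm u}(\bm\alpha)=p_{\bm\alpha}e^{\langle\bm u,\bm\alpha\rangle}/p(e^{\bm u})$ also comes from an SLC polynomial. Define
\begin{align*}
    F(\bm u)&=\log p(e^{\bm u})-\langle\bm t,\bm u\rangle=\KL(\mu\,\|\,\mu_{\bm u}),\\
    \Psi(\bm u)&=\log p(e^{\bm u})-\langle\one,\bm u\rangle=F(\bm u)+\langle\bm\delta,\bm u\rangle.
\end{align*}
Both functions are convex, vanish at $\bm0$, and are unchanged by adding a multiple of $\one$ to $\bm u$. Also $\inf\Psi=\log\cpc(p)$.

\begin{proposition}\label{prop:coercive}
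    For all $\bm u\perp\one$,
    \[
        \Psi(\bm u)\geq\tfrac18\min\{\|\bm u\|_2^2,\,c\|\bm u\|_2\}-\tfrac3n\|\bm u\|_2.
    \]
    In particular, $\log\cpc(p)\geq-18/n^2$, and $\Psi(\bm u)\leq0$ implies $\|\bm u\|_2\leq24/n$.
\end{proposition}

\paragraph{Step 1: Correct the marginals.}
Think of $\bm X$ as a placement of $n$ particles on $n$ sites. Independently move each particle at a site $i$ with $\delta_i>0$ with probability $\delta_i/t_i$. A moved particle lands on site $j$ with probability $\max\{-\delta_j,0\}/\Delta$. Let $\bm Y$ be the new placement, $\rho$ its law, and $N$ the number of moved particles. Then $\E\bm Y=\one$ and $\E N=\Delta$.

For $\lambda>0$, the polynomial $q(\bm x)=\E[\lambda^N\bm x^{\bm Y}]$ comes from $p$ by a non-negative linear substitution, so it is SLC. Taking $\lambda=1$, Theorem~\ref{thm:Gurvits} and Jensen's inequality give $\rho(\one)\geq\gamma_n$. Now take $\lambda=\gamma_n/(n\rho(\one))<1$. Then
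\[
    q_{\one}\leq p_{\one}+\lambda\rho(\one)\leq(1+\tfrac1n)\gamma_n,
\]
and
\[
    \sum_{\bm\alpha}\rho(\bm\alpha)\log\frac{q_{\bm\alpha}}{\rho(\bm\alpha)}=\E\log\E[\lambda^N\mid\bm Y]\geq\Delta\log\lambda.
\]
By \eqref{eq:cutKL} and $\gamma_n\geq e^{-n}$, every $S$ of size $1\leq k<n$ satisfies
\begin{equation}\label{eq:KLone}
    \KL(\rho_S\,\|\,B_k)\leq1+\frac{\log\rho(\one)}{n}+O\Big(\frac{\log n}{n}\Big).
\end{equation}

\paragraph{Step 2: Show that every block sum fluctuates.}
Let $\mathsf h$ be the binary entropy function. For every set $I$, the data processing inequality gives
\begin{equation}\label{eq:dp}
    \KL(\rho_S\,\|\,B_k)\geq\rho_S(I)\log\frac1{B_k(I)}-\mathsf h(\rho_S(I)).
\end{equation}
First take $|S|=2$ and $I=\{2\}$. Since $\log(1/b_2)\to2-\log2>1$, comparison with \eqref{eq:KLone} gives $\rho_S(2)\leq1-2c$. So all but at most one index $i$ satisfy $\Prob(Y_i\neq1)\geq c$. Lemma~\ref{lem:walk}(2), applied to $\#\{i:Y_i\neq1\}$, now gives $\rho(\one)\leq e^{-cn}$. Thus the right side of \eqref{eq:KLone} is at most $1-c$.

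Next let $k\leq n/2$, and let $I$ be an interval of length $\sqrt k/4$. It contains at most $\max\{1,\sqrt k/2\}$ integers, so $B_k(I)\leq\max\{b_1,\frac1{2\sqrt\pi}\}=b_1$. Since $\log(1/b_1)\to1$, inequality \eqref{eq:dp} gives $\rho_S(I)\leq1-c$.

By Pinsker's inequality, $\mu_{\bm u}$ is within total variation distance $\Delta+\sqrt{F(\bm u)}$ of $\rho$. Hence there is an absolute constant $c_1>0$ such that
\begin{equation}\label{eq:blockvar}
    \Var_{\mu_{\bm u}}\bm X(S)\geq c\min\{|S|,n-|S|\}\qquad\text{for all $S$, whenever }F(\bm u)\leq c_1.
\end{equation}

\paragraph{Step 3: Bound the capacity crudely.}
Suppose $F(\bm u)\leq c_1$. Up to a multiple of $\one$, write $\bm u=\sum_{k<n}a_k\one_{S_k}$, where $a_k\geq0$ and the $S_k$ are nested sets of size $k$. Indicators of nested sets have non-negative covariance under every law, so in Lemma~\ref{lem:walk}(1) we have $\mathcal E(\bm u)\geq\sum_ka_k^2\mathcal E(\one_{S_k})$. For $0\leq s\leq1$ we have $F(s\bm u)\leq c_1$. So that lemma, \eqref{eq:blockvar} and Cauchy--Schwarz give
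\[
    \frac{d^2}{ds^2}F(s\bm u)=\Var_{\mu_{s\bm u}}\langle\bm u,\bm X\rangle\geq\frac cn\sum_ka_k^2\min\{k,n-k\}\geq\frac{c\osc(\bm u)^2}{n\log n}.
\]
Since $\nabla F(\bm0)=\bm0$ and $|\langle\bm\delta,\bm u\rangle|\leq\Delta\osc(\bm u)$, we obtain
\[
    \Psi(\bm u)\geq F(\bm u)-\sqrt{\zeta F(\bm u)},\qquad\zeta:=\frac{C\log n}{n}.
\]
Thus $\Psi>0$ where $F=c_1$, and by convexity also where $F>c_1$. The set $\{F\leq c_1\}\cap\one^\perp$ is compact, so $\Psi$ has a minimizer $\bm u^*$. It satisfies $F(\bm u^*)\leq\zeta$ and $\Psi(\bm u^*)\geq-\zeta$.

\paragraph{Step 4: Bound the covariance of $\bm X$.}
The law $\mu_{\bm u^*}$ has mean $\one$. Apply \eqref{eq:cutKL} to $p$ and this law, for which the sum on the right equals $\Psi(\bm u^*)$. We get $\KL((\mu_{\bm u^*})_S\,\|\,B_k)\leq\zeta$. By Pinsker's inequality, we can therefore couple $\bm X(S)$, under $\mu$, with $B\sim B_k$ so that they differ with probability at most $2\sqrt\zeta$. Take an independent copy of this coupling, with binomial variable $B'$. Cauchy--Schwarz and $\E(B-B')^4\leq Ck^2$ give
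\[
    \Var\bm X(S)\geq\tfrac12\E(B-B')^2-\tfrac12\big(4\sqrt\zeta\,\E(B-B')^4\big)^{1/2}\geq\frac{k(n-k)}{n}-C\zeta^{1/4}k.
\]
Write
\[
    \Var\langle\bm w,\bm X\rangle=\sum_it_iw_i^2-\tfrac1n\langle\bm t,\bm w\rangle^2-M(\bm w).
\]
The quadratic form $M$ has matrix $-n\nabla^2p^{1/n}(\one)$, so it is PSD. The previous bound gives $M(\one_S)\leq C\zeta^{1/4}|S|$ for all $S$. If $w_1\geq\cdots\geq w_n\geq w_{n+1}=0$, the triangle inequality for $M^{1/2}$, summation by parts and Cauchy--Schwarz give
\[
    M(\bm w)^{1/2}\leq C\zeta^{1/8}\sum_k(w_k-w_{k+1})\sqrt k\leq C\zeta^{1/8}\sqrt{\log n}\,\|\bm w\|_2.
\]
Applying this to positive and negative parts shows that $M(\bm w)=o(1)\|\bm w\|_2^2$ uniformly in $\bm w$. Hence $\Var\langle\bm w,\bm X\rangle\geq\frac12$ for every unit vector $\bm w\perp\one$.

For such $\bm w$, let $Z=\langle\bm w,\bm X-\bm t\rangle$. From $p\leq R_{\bm t}$ we get
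\[
    \E e^{\pm Z}\leq\exp\Big(\sum_it_i(e^{\pm w_i}-1\mp w_i)\Big)\leq e^2,
\]
so $\E|Z|^3\leq C$. Therefore $F(r\bm w)\geq\log(1+r^2/4-Cr^3)\geq r^2/8$ for $0\leq r\leq c$. By convexity, $F(r\bm w)\geq cr/8$ for $r\geq c$. Since $\|\bm\delta\|_2\leq3/n$, Proposition~\ref{prop:coercive} follows. \qed

\subsection{Curvature}

For $\bm y>\bm0$, put $\bm\xi=\nabla\log p$, $G=p^{1/n}$, and
\[
    H(\bm y)=\frac{n-1}{n}\bm\xi\bm\xi^\top-\frac{\nabla^2p}{p}=-\frac{n\nabla^2G}{G}.
\]
This matrix is PSD, and it vanishes identically for $R_{\bm t}$. We first show that it cannot change quickly.

\begin{lemma}\label{lem:harnack}
    If $|\bm v|\leq r\bm y$, then at the point $\bm y$,
    \[
        |\partial_{\bm v}H_{ii}|\leq4nrH_{ii}+\tfrac2n\,\xi_i\,\|\bm v\|_1\max_jH_{jj}.
    \]
\end{lemma}
\begin{proof}
    Consider the PSD bilinear form
    \[
        W(\bm a,\bm b)=\frac{p(\bm y)}{n(n-1)}\bm a^\top H\bm b=\frac{p[\bm a,\bm y^{[n-1]}]\,p[\bm b,\bm y^{[n-1]}]}{p(\bm y)}-p[\bm a,\bm b,\bm y^{[n-2]}].
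    \]
    Let $\bm d=\bm e_i-\frac{\xi_i}n\bm y$. Then $p[\bm d,\bm y^{[n-1]}]=0$ and $W(\bm e_i,\bm b)=-p[\bm d,\bm b,\bm y^{[n-2]}]$. Differentiating $W_i:=W(\bm e_i,\bm e_i)=-p[\bm d,\bm d,\bm y^{[n-2]}]$ gives
    \begin{equation}\label{eq:dW}
        \partial_{\bm v}W_i=-\tfrac2n\xi_iW(\bm e_i,\bm v)-(n-2)\,p[\bm d,\bm d,\bm v,\bm y^{[n-3]}].
    \end{equation}
    For $\bm b>\bm0$, inequality \eqref{eq:AF} and Cauchy--Schwarz give
    \[
        p[\bm d,\bm d,\bm b,\bm y^{[n-3]}]\leq\frac{W(\bm e_i,\bm b)^2}{p[\bm b,\bm y^{[n-1]}]}\leq\frac{W_i\,W(\bm b,\bm b)}{p[\bm b,\bm y^{[n-1]}]}\leq\frac{\langle\bm\xi,\bm b\rangle}{n}W_i.
    \]
    The right side minus the left side is thus a linear functional of $\bm b$ with non-negative coefficients. Its value at $\bm y$ is $2W_i$, so its value at $\bm v$ is at most $2rW_i$ in absolute value. Since $|\langle\bm\xi,\bm v\rangle|\leq nr$, we get $|p[\bm d,\bm d,\bm v,\bm y^{[n-3]}]|\leq3rW_i$. The lemma now follows from \eqref{eq:dW}, the identity $H_{ii}=n(n-1)W_i/p$, and $|H_{ik}|\leq\max_jH_{jj}$.
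\end{proof}

The second ingredient is univariate. It says that a law which nearly minimizes the probability of its mean can lose variance only far out in the tail.

\begin{lemma}\label{lem:univariate}
    Let $Z\in\{0,\ldots,n\}$ have an ultra log-concave law of mean $1$. Suppose $\Prob(Z=1)\leq e^gb_1$, where $g\geq0$ is at most a small absolute constant. Then for every integer $L\geq1$,
    \[
        1-\frac1n-\Var Z\leq CL^2g+\frac{C^L}{L!}.
    \]
\end{lemma}
\begin{proof}
    Let $B\sim B_1$ and $r_m=\Prob(Z=m)/B_1(m)$. By \eqref{eq:jensen}, the law of $Z$ has relative entropy at most $g$ with respect to $B_1$. By Pinsker's inequality, $r_0$ and $r_1$ are $1+O(\sqrt g)$. So $\lambda=\log(r_1/r_0)$ is $O(\sqrt g)$. By log-concavity, $f(m):=r_1e^{\lambda(m-1)}-r_m$ satisfies $0\leq f(m)\leq e^m$. Also
    \[
        \E f(B)=r_1\E e^{\lambda(B-1)}-1\leq Cg.
    \]
    Let $\phi(m)=(m-1)^2-(1-\frac2n)(m-1)-(1-\frac1n)$. Then $\E\phi(B)=\E[(B-1)\phi(B)]=0$, so $\E[\phi(B)e^{\lambda(B-1)}]=O(\lambda^2)$. Using $\phi(m)\leq\max\{1,m^2\}$ and $B_1(m)\leq1/m!$, we obtain
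    \[
        1-\frac1n-\Var Z=-\E\phi(Z)=\E[\phi(B)f(B)]+O(g)\leq CL^2g+\sum_{m>L}\frac{m^2e^m}{m!}.\qedhere
    \]
\end{proof}

We now compare the curvature with the slack in Theorem~\ref{thm:Gurvits}. Let $U=[1-\frac{50}n,1+\frac{50}n]^n$, and define
\[
    \kappa=\max_{\bm y\in U}\max_iH_{ii}(\bm y),\qquad g=\log\frac{p_{\one}}{\gamma_n\cpc(p)}.
\]
By Theorem~\ref{thm:Gurvits} and Proposition~\ref{prop:coercive}, we have $0\leq g\leq18/n^2$.

\begin{proposition}\label{prop:curvature}
    Under \eqref{eq:standing}, for every integer $L\geq1$,
    \[
        \kappa\leq CL^2g+\frac{C^L}{L!}\qquad\text{and}\qquad g\leq\cD(p)+\frac{100\kappa}{n^2}.
    \]
\end{proposition}
\begin{proof}
    Apply \eqref{eq:cut} with $S=\{i\}$. The quantity $a_1(e^{\bm u})=\mu_{\bm u}(X_i=1)e^{\Psi(\bm u)}$ does not depend on $u_i$. By Proposition~\ref{prop:coercive}, $\Psi$ attains its minimum in $u_i$. So we may restrict the infimum to those $\bm u\perp\one$ for which $X_i$ has mean $1$ under $\mu_{\bm u}$. For these, \eqref{eq:jensen} gives $\mu_{\bm u}(X_i=1)\geq b_1$, and so the infimum is attained.

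    At a minimizer we have $\Psi(\bm u)\leq\log(p_{\one}/\gamma_n)\leq0$ and $\mu_{\bm u}(X_i=1)\leq e^gb_1$. Thus $\bm y=e^{\bm u}$ lies in $U$, and Lemma~\ref{lem:univariate} gives
    \[
        y_i^2H_{ii}(\bm y)=1-\frac1n-\Var_{\mu_{\bm u}}X_i\leq CL^2g+\frac{C^L}{L!}.
    \]
    On $U$ we have $\xi_i\leq C$, because $p$ has non-negative coefficients and degree $n$. Along a segment in $U$, Lemma~\ref{lem:harnack} applies with $r=200/n$ and $\|\bm v\|_1\leq100$. By Gr\"onwall's inequality, $\max_UH_{ii}\leq CH_{ii}(\bm y)+C\kappa/n$. Maximizing over $i$ and absorbing the last term proves the first inequality. Taking $L=\lfloor n^{1/4}\rfloor$ shows that $n\kappa=o(1)$.

    For the second inequality, let $\bm y^*$ attain the capacity, scaled so that $G(\bm y^*)=1$. Then $\bm y^*\in U$ by Proposition~\ref{prop:coercive}. Put $\bm z=n\nabla G(\bm y^*)$ and $\bm d=\bm y^*-\one$. We have $z_i=1/y_i^*$ and $\cpc(p)=\prod_iz_i$. Concavity and homogeneity of $G$ give $\sum_iz_i\geq nG(\one)=n$. Since $\bm t=n\nabla G(\one)$ and $G\leq2$ on $U$, we also have $|t_i-z_i|\leq2\kappa\|\bm d\|_1$. Hence
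    \[
        \|\bm d\|_1\leq2\|\bm z-\one\|_1\leq\frac6n+4n\kappa\|\bm d\|_1,
    \]
    so $\|\bm d\|_1\leq7/n$. Finally,
    \[
        g-\cD(p)=\sum_i\log\frac{t_i}{z_i}\leq\langle\bm t-\bm z,\bm y^*\rangle\leq\langle\bm t-\bm z,\bm d\rangle\leq2\kappa\|\bm d\|_1^2\leq\frac{100\kappa}{n^2}.\qedhere
    \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}

If $\cD(p)\leq0$, then Proposition~\ref{prop:curvature} gives $\kappa\leq CL^2\kappa/n^2+C^L/L!$. Take $L$ to be a small constant multiple of $n$, so that the first term is at most $\kappa/2$. Then $\kappa\leq n^{-cn}$.

Let $\bm y\in[\frac12,\frac32]^n$. Along the segment from $\one$ to $\bm y$, Lemma~\ref{lem:harnack} applies with $r=1$, $\xi_i\leq2n$ and $\|\bm v\|_1\leq n/2$. So $\max_iH_{ii}\leq e^{6n}\kappa$ on this box. Taylor's formula for $G$ at $\one$ gives $|G(\bm y)-\frac1n\langle\bm t,\bm y\rangle|\leq C^n\kappa$, and therefore $|p-R_{\bm t}|\leq C^n\kappa$ on the box.

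Expand $p-R_{\bm t}$ in products of Chebyshev polynomials in the variables $2y_i-2$. At most $4^n$ products have total degree at most $n$. By orthogonality, each has a coefficient of absolute value at most $2^nC^n\kappa$. By the three-term recurrence, each has $\|\cdot\|_1$ at most $9^n$. Thus $\|p-R_{\bm t}\|_1\leq C^n\kappa\leq n^{-cn}$. \qed

\section{Unique Minimizer: SLC Polynomials}\label{sec:slc}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the elementary computations of Section~\ref{sec:failure}, which do not depend on this section. Put $\theta=t_1/n$ and $m(\theta)=\min\{0,\cD(T_{\bm t})\}$, which depends only on $\theta$. Let $p\in\SLC_n(\bm t)$ satisfy $\cD(p)\leq m(\theta)$. We will show that $p\in\{R_{\bm t},T_{\bm t}\}$. The theorem then follows from Proposition~\ref{prop:failure}.

\paragraph{Step 1: Normalize.}
Define a probability vector $\bm x$ and an SLC form $P$ by
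\[
    x_i=\frac{\partial_i\partial_2p(\one)}{(n-1)t_2},\qquad P(\bm y)=\frac{nx_2}{t_2}\,p\Big(\frac{y_1}{x_1},\ldots,\frac{y_n}{x_n}\Big).
\]
These are chosen so that
\begin{equation}\label{eq:normalization}
    P[\bm e_2,\,\cdot\,,\bm x^{[n-2]}]=\ell.
\end{equation}
For $p=R_{\bm t}$ we would have $\bm x=\bm t/n$ and $P=\ell^n$. So Theorem~\ref{thm:flat} gives, with $\nu=n^{-cn}$,
\[
    \|n\bm x-\bm t\|_1\leq\nu\qquad\text{and}\qquad\|P-\ell^n\|\leq\nu.
\]
In particular $\bm x>\bm0$, so $P$ is well defined. Put $\bm w=\one-(n-1)\bm x$. Its entries sum to $1$, and $w_i$ is within $\nu$ of $\frac1n(1-(n-1)\delta_i)$. We have $\delta_1\leq\frac1{n-1}$, and $\delta_j\leq\frac1{2(n-1)}$ for $j\geq2$. Therefore
\[
    w_1\geq-\nu,\qquad w_j\geq\tfrac1{3n}\quad(j\geq2),\qquad\|\bm w-\tfrac1n\one\|_1\leq\tfrac3n.
\]

For a form $Q$ near $\ell^n$, write $\widehat Q(\bm y)=Q(\bm x\odot\bm y)/Q(\bm x)$. Then $\widehat P=p$, and
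\[
    \cD(\widehat Q)=\log Q[\bm e_1,\ldots,\bm e_n]-\sum_i\log Q[\bm e_i,\bm x^{[n-1]}]+(n-1)\log Q(\bm x).
\]
Each argument of a logarithm is a linear functional of $Q$ which equals $1$ at $\ell^n$ and has norm at most $C^n$, by \eqref{eq:norm}. So if $P=P_0+h$ with $\|P_0-\ell^n\|\leq\nu$, then
\begin{equation}\label{eq:expansion}
    \cD(p)\geq\cD(\widehat{P_0})+h[\bm e_1,\ldots,\bm e_n]-h[\bm w,\bm x^{[n-1]}]-C^n\nu\|h\|.
\end{equation}

\paragraph{Step 2: Treat the case $w_1>\sqrt\nu$.}
Take $P_0=\ell^n$. By \eqref{eq:normalization}, Theorem~\ref{thm:linear} applies with $J=[n]$ and $\bm z=\bm x$. With \eqref{eq:expansion} it gives
\[
    0\geq\cD(p)\geq(C^{-n}\sqrt\nu-C^n\nu)\|h\|.
\]
The factor in parentheses is positive for large $n$. So $h=0$, and $p=R_{\bm t}$.

\paragraph{Step 3: If $|w_1|\leq\sqrt\nu$, separate the top coefficient.}
Take $P_0=\ell^n-\eta y_1^n$, with $\eta$ chosen so that $h=P-P_0$ has no $y_1^n$ term. Then $\eta\leq1$, because $P$ has non-negative coefficients. Also $\|P_0-\ell^n\|+\|h\|\leq\nu$.

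We apply Theorem~\ref{thm:linear} to $h$ with the probability vector $\bm w'=\bm w+w_1(\bm e_2-\bm e_1)$, whose support is $[n]\setminus\{1\}$. Hypotheses (1) and (3) hold because $\partial_{\bm v}y_1^n=0$ when $v_1=0$. Replacing $(\bm w,\bm x)$ by $(\bm w',\frac{\one-\bm w'}{n-1})$ changes $h[\bm w,\bm x^{[n-1]}]$ by at most $C^n\sqrt\nu\|h\|$. Hence, for large $n$,
\begin{equation}\label{eq:gain}
    \cD(p)\geq\cD(\widehat{P_0})+C^{-n}\|h\|.
\end{equation}

\paragraph{Step 4: Compare $\widehat{P_0}$ with the two candidates.}
The polynomial $\widehat{P_0}$ has the form \eqref{eq:family} with $\bm a=\bm x$. Put $\theta_0=\frac1n\partial_1\widehat{P_0}(\one)$. By \eqref{eq:norm},
\[
    |\theta_0-\theta|\leq C^n\|h\|\qquad\text{and}\qquad|1-(n-1)\theta_0|\leq C^n\sqrt\nu.
\]
If $\eta\geq0$, then Lemma~\ref{lem:family} gives
\[
    \cD(\widehat{P_0})\geq m(\theta_0)\geq m(\theta)-C^nn^{-n}\|h\|.
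\]

If $\eta<0$, let $\bm d=\bm e_1-\bm e_2$. Apply \eqref{eq:AF} to $P[\,\cdot\,,\,\cdot\,,\bm x^{[n-2]}]$ and the vectors $\bm d,\bm e_2$. By \eqref{eq:normalization}, it gives
\begin{equation}\label{eq:negative}
    |\eta|x_1^{n-2}+h[\bm d,\bm d,\bm x^{[n-2]}]=P[\bm d,\bm d,\bm x^{[n-2]}]\leq0.
\end{equation}
So the parameter $\sigma$ in \eqref{eq:family} satisfies $|\sigma|\leq C^n\|h\|$. By \eqref{eq:D} and \eqref{eq:Dprime},
\[
    \cD(\widehat{P_0})\geq-C^n\sqrt\nu\|h\|\geq m(\theta)-C^n\sqrt\nu\|h\|.
\]

In both cases, \eqref{eq:gain} and $\cD(p)\leq m(\theta)$ force $h=0$. Then \eqref{eq:negative} excludes $\eta<0$. So $p=\widehat{P_0}$ with $0\leq\eta\leq1$, and the equality case of Lemma~\ref{lem:family} gives $p\in\{R_{\bm t},T_{\bm t}\}$. \qed

\subsection{Proof of Corollary~\ref{cor:radius}}

Let $n\geq n_0$. If $\|\bm t-\one\|_1<2(\tau_n-1)$, then $\max_it_i<\tau_n$, and Theorem~\ref{thm:main} applies. For $\bm t=\one+(\tau_n-1)(\bm e_1-\bm e_2)$ there are two minimizers. So $\epsilon_n=2(\tau_n-1)$, and the asymptotic formula follows from Proposition~\ref{prop:failure}.

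Now fix any $n\geq3$ and suppose $\epsilon_n=0$. Then there are marginals $\bm t\to\one$ and polynomials $p\in\SLC_n(\bm t)\setminus\{R_{\bm t}\}$ with $\cD(p)\leq0$. By compactness and Theorem~\ref{thm:GL}, $p\to R_{\one}$. In the notation of Step 1, $\bm x$ and $\bm w$ tend to $\frac1n\one$, and $h=P-\ell^n$ tends to $0$. As in Step 2, $0\geq\cD(p)\geq(\frac1nC^{-n}-o(1))\|h\|$. So eventually $h=0$ and $p=R_{\bm t}$, a contradiction.

For $n=2$ and $p=a_0x_1^2+a_1x_1x_2+a_2x_2^2$, we have $2a_1-t_1t_2=a_1^2-4a_0a_2\geq0$. Equality holds only when $p$ is a square. \qed

\section{Unique Minimizer: Mixed Discriminant}

We prove Theorem~\ref{thm:MD}. Recall that $n!\MD(A_1,\ldots,A_n)$ is the coefficient of $x_1\cdots x_n$ in $\det(\sum_ix_iA_i)$. We use \cite[Thm.~3.5]{GL26}: if a symmetric multilinear form is minimized over a compact convex permutation-invariant set of tuples, and no minimizer lies on the relative boundary, then every minimizer is a constant tuple. It therefore suffices to show that every minimizer $(A_1,\ldots,A_n)$ consists of positive definite matrices.

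Put $M_i=A^{-1/2}A_iA^{-1/2}$ and $p(\bm x)=\det(\sum_ix_iM_i)$. Then $p\in\SLC_n(\bm t)$ with $t_i=\tr M_i$. Comparison with the constant tuple gives $p_{\one}\leq\gamma_n$. Since $\tr(AM_i)=1$ and $\tr A=n$,
\[
    \delta_i=\tr\big((I-A)M_i\big)=\tr\Big((I-A)\big(M_i-\tfrac{t_i}nI\big)\Big).
\]
The first expression and $\sum_iM_i=I$ give $\|\bm\delta\|_1\leq\|\bm\lambda-\one\|_1$, so \eqref{eq:standing} holds. Direct differentiation gives
\[
    \big\|M_i-\tfrac{t_i}nI\big\|_F^2=H_{ii}(\one)\leq\kappa.
\]
The second expression then gives $\delta_i^2\leq9\kappa/n^2$. Hence
\[
    \cD(p)\leq-\sum_i\log t_i\leq\|\bm\delta\|_2^2\leq\frac{9\kappa}n.
\]
By Proposition~\ref{prop:curvature}, $\kappa\leq CL^2\kappa/n+C^L/L!$. Taking $L$ to be a small constant multiple of $\sqrt n$ gives $\kappa=o(n^{-2})$. So all eigenvalues of $M_i$ are $(1+o(1))/n$, and $A_i$ is positive definite. \qed

\section{Failure of Rank-One Minimizers}\label{sec:failure}

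Let $n\geq3$. For a positive probability vector $\bm a$ and $\eta\leq1$, consider
\begin{equation}\label{eq:family}
    q(\bm x)=\frac{\langle\bm a,\bm x\rangle^n-\eta(a_1x_1)^n}{1-\eta a_1^n}=(1+\sigma)\langle\bm a,\bm x\rangle^n-\sigma x_1^n,\qquad\sigma=\frac{\eta a_1^n}{1-\eta a_1^n}.
\end{equation}
Let $\bm t=\nabla q(\one)$ and $\theta=t_1/n$. Then $(1+\sigma)\bm a=\frac1n\bm t+\sigma\bm e_1$, so $\bm t$ and $\sigma$ determine $q$. Moreover,
\begin{align}
    \cD(q)=D_\theta(\sigma)&:=\log\Big(1+\frac\sigma\theta\Big)-(n-1)\log(1+\sigma),\label{eq:D}\\
    D_\theta'(\sigma)&=\frac{1-(n-1)\theta-(n-2)\sigma}{(\theta+\sigma)(1+\sigma)}.\label{eq:Dprime}
\end{align}
The case $\eta=0$ is $R_{\bm t}$. The case $\eta=1$ is $T_{\bm t}$, with $a_1=s$, $\theta=\vartheta(s)$ and $\sigma=\sigma^*:=s^n/(1-s^n)$. Substitution gives
\[
    \cD(T_{\bm t})=f(s):=(n-1)\log(1-s^n)-\log(1-s^{n-1}),
\]
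and
\begin{equation}\label{eq:fprime}
    f'(s)=\frac{(n-1)s^{n-2}}{1-s^{n-1}}\big(1-n\vartheta(s)\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:failure}]
    Let $K\subset\R^n$ be a cone of volume $1$ with convex base $K'$. The set $xK'+yK$ is the cone $(x+y)K$ with a translate of $xK$ cut off at the apex. Its volume is $(x+y)^n-x^n$. So $T_{\bm t}$ is the volume polynomial of one dilate of $K'$ and $n-1$ dilates of $K$. In particular it is SLC, and differentiation shows that it lies in $\SLC_n(\bm t)$.

    By \eqref{eq:fprime}, $f$ increases from $f(0)=0$ until $n\vartheta(s)=1$, and then decreases to $-\infty$. So it has a unique zero $s_n\in(0,1)$. It follows that $\tau_n>1$, and that $f(s)$ has the sign of $\tau_n-n\vartheta(s)$.

    At $s=s_n$ we have $D_\theta(0)=D_\theta(\sigma^*)=0$. By Rolle's theorem and \eqref{eq:Dprime},
    \[
        0<1-(n-1)\frac{\tau_n}n<(n-2)\sigma^*.
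    \]
    Since $\vartheta(s)\geq s/(1+s)$, the left inequality gives $s_n<\frac1{n-2}$. Thus $\sigma^*=O(n^{-n})$, which completes the proof.
\end{proof}

We finish with the lemma used in Section~\ref{sec:slc}. Recall that $m(\theta)=\min\{0,f(\vartheta^{-1}(\theta))\}$.

\begin{lemma}\label{lem:family}
    Let $q$ be as in \eqref{eq:family}, with $0\leq\eta\leq1$ and $\theta<1-\frac1n$. Then $\cD(q)\geq m(\theta)$, and equality implies $q\in\{R_{\bm t},T_{\bm t}\}$. For large $n$, the function $m$ is Lipschitz on $(0,\frac2n]$ with constant $C^nn^{-n}$.
\end{lemma}
\begin{proof}
    Let $s=\vartheta^{-1}(\theta)$. We have $\theta=(a_1-\eta a_1^n)/(1-\eta a_1^n)\geq\vartheta(a_1)$. So $a_1\leq s$, and hence $0\leq\sigma\leq\sigma^*$. The numerator in \eqref{eq:Dprime} is strictly decreasing in $\sigma$, so $D_\theta$ attains its minimum on $[0,\sigma^*]$ only at endpoints. This proves the first claim. For the second, $\theta\leq\frac2n$ implies $s\leq\frac2{n-2}$. Now combine \eqref{eq:fprime} with $\vartheta'(s)\geq(1-s)^2$.
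\end{proof}

\end{document}
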